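\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\best}{\mathrm{top}}

\title{Local Stability in Multiwinner Elections:\\ Short Proofs of Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A committee of size $k$ is fully locally stable in an election with $n$ voters
if, for every $\ell\le k$, no set of $\ell$ candidates is preferred to it by
more than $\frac{\ell n}{k+1}$ voters. Aziz, Elkind, Faliszewski, Lackner and
Skowron proved that verifying this property is coNP-complete. We give a short
proof of their theorem, in which one counting inequality replaces the case
analysis over $\ell$. The same reduction raises their parameterized lower bound
from W[1] to W[2]. We also shorten their proof that the existence of a locally
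stable committee is NP-complete to decide.
\end{abstract}

\section{Introduction}
\noindent
A Condorcet winner is a candidate that no majority wants to replace by a common
alternative. When the task is to elect a representative committee, smaller
groups should be able to object as well, and a larger group should be able to
claim more seats. Aziz, Elkind, Faliszewski, Lackner and Skowron~\cite{AEFLS}
turned this idea into two axioms for ranked ballots. \emph{Local stability}
rules out objections that name a single candidate, and \emph{full local
stability} rules out objections that name a set of candidates. The second axiom
is a form of core stability (see the work of Pierczy\'nski and
Skowron~\cite{PS}).

The main technical result of Aziz et al.~\cite[Theorem~5]{AEFLS} is that
verifying full local stability is coNP-complete. What makes such a result
delicate is that the objecting voters choose the size $\ell$ of their proposal:
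a reduction encodes a hard problem at one size, and must then exclude
unintended objections of all other sizes. Aziz et al.\ start from a suitably
padded instance of \textsc{Multicolored Clique} with $s$ colors and build $s^2$
groups of voters with cyclically shifted rankings. They argue separately about
$\ell=1$, about $2\le\ell\le s$ (in two subcases), about $\ell=s+1$, and about
$\ell=s+2$. We are not aware of any other proof of their theorem.

The issue of size does not arise for Pareto optimality, where a committee is
compared only with committees of the same size. Aziz, Lang and
Monnot~\cite{ALM} showed that Pareto optimality is hard to verify by reductions
from \textsc{Vertex Cover} and \textsc{Hitting Set}; in their construction for
strict preferences, a voter ranks the elements of a set just above a committee
member. Verification is also coNP-complete for extended justified
representation~\cite{JR} and the core~\cite{BGPSW} with approval ballots, and
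for recent strengthenings of proportionality for solid coalitions with ranked
ballots~\cite{AGL,MK}. These results concern axioms other than full local
stability.

Our aim is to prove the theorem of Aziz et al.\ without distinguishing between
sizes. We reduce from \textsc{Hitting Set} and encode the sets in the manner of
Aziz, Lang and Monnot. From the original proof~\cite{AEFLS} we keep the dummy
voters and the shape of the intended objection, which consists of one committee
member and one candidate of each color. The new ingredient is to give each
color its own committee member and its own group of exactly $\frac{n}{k+1}$
voters. A single inequality then shows that every successful objection, of any
size, yields a hitting set. As a by-product, we strengthen their W[1]-hardness
result to W[2]-hardness. We also give a shorter proof of their other hardness
result on local stability~\cite[Theorem~4]{AEFLS}, which concerns the existence
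of stable committees. The two proofs are independent, and each relies only on
the hardness of the problem that it reduces from.

\section{Preliminaries}
\noindent
We write $[p]$ for $\{1,\dots,p\}$. An \emph{election} $E=(C,V)$ consists of a
finite set $C$ of candidates and a list $V$ of $n$ voters, each of whom ranks
$C$ in a strict linear order. When a set appears in the description of a
ranking, its members occupy consecutive positions in an arbitrary order;
trailing dots stand for all remaining candidates. A \emph{committee} is a set
$S\subseteq C$, and $k$ denotes its size. For a voter $v$ and $\ell\in[k]$, we
let $\best_\ell(v,S)$ be the set of the $\ell$ members of $S$ that $v$ ranks
highest.

\section{Local Stability and Full Local Stability}
\noindent
Both definitions in this section are due to Aziz et al.~\cite{AEFLS}, and both
use the Droop quota.

\begin{definition}
A committee $S$ of size $k$ is \emph{locally stable} if no candidate outside
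$S$ is ranked above all members of $S$ by
$\lfloor\frac{n}{k+1}\rfloor+1$ or more voters.
\end{definition}

To compare a set $T$ of $\ell\in[k]$ candidates with $S$, a voter looks at her
$\ell$ favorite committee members. We say that $v$ \emph{prefers $T$ to $S$} if
$T$ can be matched one-to-one with $\best_\ell(v,S)$ so that $v$ ranks every
member of $T$ at least as high as its partner, and some member of $T$ strictly
higher. The sets $T$ and $S$ may overlap.

\begin{definition}
A set $T$ of $\ell\in[k]$ candidates \emph{blocks} a committee $S$ of size $k$
if at least $\lfloor\frac{\ell n}{k+1}\rfloor+1$ voters prefer $T$ to $S$.
A committee is \emph{fully locally stable} if no set blocks it.
\end{definition}

\section{Computational Complexity}
\noindent
We begin with the existence problem. Aziz et al.~\cite{AEFLS} encode a vertex
cover in the voters' top two positions, and then add a family of Condorcet
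cycles to adjust the quota. We apply their encoding to the textbook graph of a
3-CNF formula, for which the quota needs no adjustment.

\begin{theorem}[Aziz et al.~\cite{AEFLS}]\label{thm:exist}
The problem of deciding, for an election $E$ and an integer $k$, whether $E$
has a locally stable committee of size $k$ is {\em NP}-complete.
\end{theorem}
\begin{proof}
A committee can be tested against each outside candidate in turn, so the
problem is in NP. For hardness, we reduce from satisfiability of formulas in
which every clause has three literals and every variable occurs exactly twice
positively and twice negatively; this problem is NP-complete~\cite{BKS}.

For a formula with $m$ clauses, the candidates are the $3m$ occurrences of
literals. Place a directed $3$-cycle on the occurrences in each clause, and a
directed $4$-cycle, alternating in sign, on the occurrences of each variable.
For each arc $(a,b)$ of each cycle, create a voter with ranking
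$a\succ b\succ\cdots$. Every candidate is ranked first by exactly two voters.
With $k=2m$, the quota is $\lfloor\frac{6m}{2m+1}\rfloor+1=3$.

Let $S$ be a committee of size $k$. If some arc $(a,b)$ has both ends outside
$S$, then three voters rank $b$ above all of $S$: the voter of this arc and the
two who rank $b$ first. Otherwise every voter has a member of $S$ in her top
two positions, so an outside candidate is ranked above all of $S$ only by the
two voters who rank it first. Hence $S$ is locally stable if and only if the
$m$ candidates outside $S$ span no arc, that is, they consist of one occurrence
from each clause, with no two complementary. Such occurrences exist exactly
when the formula is satisfiable.
\end{proof}

We now turn to the main theorem. It helps to think of each member of a blocking
set as costing $q$ voters, with one further voter needed to block. In our
election, each of $h$ colors can attract just enough voters to pay for one
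candidate. However, every objection must also include the candidate $z$ that
all potential objectors rank first. Only $q+1$ other voters are available to
pay for $z$, so all of them are needed, and each of them checks that one set of
the input is hit.

\begin{theorem}[Aziz et al.~\cite{AEFLS}]\label{thm:main}
The problem of deciding, for an election $E$ and a committee $S$, whether $S$
is fully locally stable in $E$ is {\em coNP}-complete.
\end{theorem}
\begin{proof}
A blocking set, together with the voters who prefer it and their matchings,
certifies a `no'-instance. Thus the problem is in coNP.

For hardness, we reduce \textsc{Hitting Set} to the existence of a blocking
set. An instance consists of a finite set $X$, subsets
$F_1,\dots,F_{q+1}\subseteq X$ and a positive integer $h\le|X|$. It is a
`yes'-instance if some set of at most $h$ elements of $X$ meets every $F_j$.
This problem is NP-complete~\cite{GJ}. By repeating a set, we may assume that
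$q\ge1$.

Let $U=X\times[h]$, so that each element of $X$ has one copy in each of $h$
colors. The committee $S=\{z,w_0,w_1,\dots,w_h\}$ consists of $k=h+2$ further
candidates, and $C=U\cup S$. For $A\subseteq U$ and $w\in S\setminus\{z\}$, let
$R(A,w)$ be the ranking
\[
z\;\succ\;A\;\succ\;w\;\succ\;U\setminus A\;\succ\;S\setminus\{z,w\}.
\]
The voters are:
\begin{itemize}
\item for each $i\in[h]$, $q$ \emph{color voters} with ranking
      $R(X\times\{i\},\,w_i)$;
\item for each $j\in[q+1]$, one \emph{set voter} with ranking
      $R(F_j\times[h],\,w_0)$;
\item $2q-1$ \emph{dummy voters} with ranking $S\succ U$.
\end{itemize}
Then $n=(h+3)q=(k+1)q$. So a set $T$ with $1\le|T|\le k$ blocks $S$ if and only
if at least $|T|q+1$ voters prefer it to $S$.

Suppose that $x_1,\dots,x_h$ (not necessarily distinct) form a hitting set, and
let $T=\{z,(x_1,1),\dots,(x_h,h)\}$. Consider a color voter or a set voter,
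with ranking $R(A,w)$. The set $T$ contains some $a\in A$. Her $h+1$ favorite
members of $S$ are $z$, $w$, and $h-1$ candidates that she ranks below all
of~$U$. Matching $z$ with $z$, $a$ with $w$, and the rest arbitrarily shows
that she prefers $T$ to $S$. There are $hq+(q+1)=|T|q+1$ such voters, so $T$
blocks~$S$.

Conversely, suppose that $T$ blocks $S$. No dummy voter prefers $T$ to $S$,
since her top $|T|$ candidates are already in $S$. If a voter with ranking
$R(A,w)$ prefers $T$ to $S$, then
\begin{equation}\label{eq:meet}
z\in T\qquad\text{and}\qquad T\cap(A\cup\{w\})\neq\emptyset.
\end{equation}
Indeed, only $z$ can be matched with $z$. A strict improvement therefore
requires $|T|\ge2$, and the member of $T$ matched with $w$ lies in
$A\cup\{w\}$.

Let $r$ be the number of colors $i\in[h]$ for which $T$ meets
$(X\times\{i\})\cup\{w_i\}$. These $h$ sets are pairwise disjoint and contain
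neither $z$ nor $w_0$. By~\eqref{eq:meet}, we have $z\in T$ and hence
$|T|\ge r+1$; also by~\eqref{eq:meet}, at most $rq$ color voters prefer $T$
to~$S$. The total number $N$ of voters who prefer $T$ to $S$ thus satisfies
\begin{equation}\label{eq:count}
|T|q+1\;\le\;N\;\le\;rq+(q+1)\;\le\;|T|q+1,
\end{equation}
and equality holds throughout. This means that all $q+1$ set voters prefer $T$
to $S$, and that $|T|=r+1$. The latter gives $w_0\notin T$ and
$|T\cap U|\le r\le h$. Now~\eqref{eq:meet}, applied to the set voters, shows
that $T$ meets $F_j\times[h]$ for every $j$. So the first coordinates of the
members of $T\cap U$ form a hitting set of size at most~$h$.
\end{proof}

\begin{corollary}\label{cor:w2}
Deciding whether a given committee fails to be fully locally stable is
{\em W[2]}-hard, and hence {\em W[1]}-hard, with the committee size $k$ as the
parameter.
\end{corollary}
\begin{proof}
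\textsc{Hitting Set} is W[2]-hard with parameter $h$~\cite{DF}, and the
reduction above runs in polynomial time and has $k=h+2$.
\end{proof}

\begin{remark}
{\em
The argument adapts to other versions of the axiom. For the Hare quota, where
blocking takes $|T|n/k$ voters, use $q+1$ voters of each color and $q+1$ dummy
voters. Then $n=k(q+1)$, the set built from a hitting set still blocks,
and~\eqref{eq:count} becomes
\[
|T|(q+1)\le N\le(r+1)(q+1)\le|T|(q+1).
\]
Also, as in the work of Pierczy\'nski and Skowron~\cite{PS}, one can say that a
voter prefers $T$ to $S$ if her favorite candidate in their symmetric
difference belongs to $T$. The three facts that we used remain true under this
definition: color and set voters prefer the set built from a hitting set, dummy
voters prefer no set of size at most $k$, and~\eqref{eq:meet} holds.
}
\end{remark}

\section{Conclusions and Research Directions}
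\noindent
We have given short proofs of both hardness theorems of Aziz et
al.~\cite{AEFLS} on local stability. For verification, the simplification comes
from letting each color pay for exactly one candidate, so that objections of
all sizes obey the same bound.

Aziz et al.\ also expected the existence of a fully locally stable committee to
be complete for the second level of the polynomial hierarchy. We have not
addressed this question. The election in the proof of Theorem~\ref{thm:main}
may be simple enough to serve as the inner part of such a reduction; one would
need additional voters that confine stable committees to a family that encodes
truth assignments.

\end{document}
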